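\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{amsmath}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{claim-num}{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def\Z{\mathbf Z}
\def\aut#1{\operatorname{Aut}(#1)}
\def\f{\varphi}
\def\s{\sigma}
\def\e{\varepsilon}
\def\vk{\varkappa}
\def\inv{^{-1}}
\def\str#1{\langle #1 \rangle}
\def\To{\Rightarrow}
\def\Fab{F^{\mathrm{ab}}}
\def\IA{\mathrm{IA}}
\def\cB{\mathscr B}
\def\cC{\mathscr C}
\def\cD{\mathscr D}
\def\cX{\mathscr X}
\def\cY{\mathscr Y}

\numberwithin{equation}{section}

\title[Simple characteristic quotients]
{Simple characteristic quotients of free groups of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20F28 (primary), 20E05, 20E32, 20F06, 20F50 (secondary)}

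\begin{document}

\begin{abstract}
We prove that every nonabelian free group $F,$ of finite or infinite
rank, has a characteristic subgroup $K$ such that $F/K$ is an infinite
simple group of finite exponent. More generally, every set of at least two
sufficiently large primes is the set of orders of the nonidentity
elements of a simple characteristic quotient of $F.$ For $F$ of infinite rank we
deduce that $\aut F$ has at least continuum many maximal normal subgroups
that map onto the automorphism group of the abelianization of $F.$
Thus the known descriptions of normal generators and of maximal normal subgroups
in the free abelian case do not lift to free groups.
\end{abstract}

\maketitle

\section*{Introduction}

By the work of Brenner \cite{Brenner}, Mennicke \cite{Mennicke}, and Bass,
Lazard and Serre \cite{BLS}, the normal subgroups of $\mathrm{GL}_n(\Z),$ where $n \ge 3,$
are governed by congruences. Tolstykh \cite{To} has shown that much of this
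picture survives for a free abelian group of infinite rank (for earlier results in
countable rank see \cite{BF}). An automorphism of such a group fails
to be a normal generator of the automorphism group only if, modulo some
prime $p,$ it is scalar on a direct summand of small corank. The automorphisms with this
property for a given $p$ form a maximal normal subgroup $\Lambda(p).$ Every other
maximal normal subgroup is a limit of the $\Lambda(p)$ along an ultrafilter,
and there are no others if the rank has uncountable cofinality.

Now let $F$ be a free group of infinite rank and $\Fab=F/[F,F].$ The homomorphism
$$
\aut F \to \aut{\Fab}
$$
is surjective \cite{BrMa}; its kernel is denoted by $\IA(F).$ The results above therefore
supply maximal normal subgroups of $\aut F,$ and one would like to know whether they
supply all of them. Equivalently, is an automorphism of $F$ a normal generator as soon as it induces a
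normal generator of $\aut{\Fab}$?

Behind this lies a question about $F$ itself. Each characteristic subgroup $K$ of $F$ determines the {\it principal
congruence subgroup}
$$
\Gamma(K)=\ker\bigl(\aut F \to \aut{F/K}\bigr).
$$
A proper fully invariant subgroup $K$ is contained in $F^p[F,F]$ for some prime $p,$
and then $\Gamma(K)$ lies in the preimage of $\Lambda(p).$ Bryant \cite{Bryant} and
Ol'shanskii \cite{Ol74} discovered in 1974 that in infinite rank a characteristic subgroup
need not be fully invariant. However, we know of no earlier example of a proper characteristic
subgroup that avoids all the subgroups $F^p[F,F],$ that is, of a nontrivial {\it perfect}
characteristic quotient of a free group of infinite rank.

In finite rank, Wiegold asked in 1978 for infinite simple
characteristic quotients \cite[Problem 6.45]{Kourovka}. They were constructed by Coulon and
Fournier-Facio \cite{CFF}, by small cancellation in the acylindrically
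hyperbolic group $\aut{F_n}$; finite simple characteristic quotients of $F_2$ were found in \cite{CLT}.
The method of \cite{CFF} is unavailable already in countably infinite rank, where
every isometric action of $\aut F$ has bounded orbits \cite{BE,To_Berg}.

We give a construction that works in all ranks. Our main result (Theorem \ref{main})
is that {\it there is a number $N$ such that, for every set $\pi$ of at least
two primes $\ge N,$ every nonabelian free group $F$ has a characteristic subgroup
$K_\pi$ for which $F/K_\pi$ is an infinite simple group and $\pi$ is the set of orders
of its nonidentity elements.} So $F$ has continuum many pairwise nonisomorphic simple
characteristic quotients, and among them are groups of exponent $pq$ for any two distinct
large primes $p,q.$ The latter statement appears to be new in finite rank as well.

The questions about $\aut F$ then have negative answers (Theorem \ref{maximal}):
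{\it in every infinite rank, $\aut F$ has at least continuum many maximal normal
subgroups each of which maps onto $\aut{\Fab}.$} The corresponding simple quotients are of a different
nature from those in the abelian case, which kill all finitary automorphisms. Here every nonidentity
finitary automorphism of $F$ survives in some simple quotient of $\aut F.$

Let us describe the construction. We use Ol'shanskii's graded presentations \cite{Ol}, in which one runs through
the so-called periods $A$ in order of length and imposes relations $A^{n_A}=1.$
If all $n_A$ are equal, the result is a free Burnside group, which is a characteristic quotient but is not perfect.
If the $n_A$ vary, the result in general depends on the basis of $F.$ We let $n_A$ be determined by the
{\it height} of $A,$ which records how many times in succession a certain equation can be solved,
starting from $A,$ in the very group that is being defined. The circularity is
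harmless, because the equation has short solutions whenever it has any. Thus the height of $A$
depends only on relations much shorter than $A^{n_A}.$ A Nielsen automorphism at most doubles
lengths, so if it preserves these shorter relations, then it preserves the height of $A,$ and
hence the relation $A^{n_A}=1.$ All estimates are independent of the rank, and this allows us to pass to
infinite rank.

The facts we need from \cite{Ol} are collected in Proposition \ref{Olsh}. The use of
words built from commutators and large powers to force solutions
to be short comes from \cite[\S\S 29--30]{Ol} and \cite{IS}. Coprime exponents
were played against each other, for a different purpose, in \cite[Sect.~2]{KOO}.

Section 1 contains the estimates for our equation. In Section 2 we introduce heights and
prove the main theorem. In Section 3 we exhibit a normal generator of $\aut F$ in every infinite rank,
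and in Section 4 we construct the maximal normal subgroups.

\section{An equation in periodic groups}

In this section $\cX$ is a finite alphabet with at least two letters, and $F(\cX)$ is the
free group on $\cX.$ We write $|W|$ for the length of a word $W,$ and $[a,b]=aba\inv b\inv.$
For an element $g$ of a quotient of $F(\cX),$ we let $|g|$ be the least length of a word
representing $g,$ and $\|g\|$ the least length of a word representing a conjugate of $g.$
Two pairs of elements are called conjugate if they are simultaneously conjugate.

Put $G(0)=F(\cX).$ Given $G(i-1),$ choose a set of words of length $i$ which
is maximal subject to two conditions: no member is conjugate in $G(i-1)$ to a power of a
word of length $<i,$ and no member is conjugate in $G(i-1)$ to another member or to the inverse of another member.
These words are the {\it periods of rank} $i$; as periods of rank $1$ we take the letters.
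For each period $A$ of rank $i$ choose an odd prime $n_A,$ and let $G(i)$ be the quotient of $G(i-1)$
by the {\it relators of rank} $i,$ that is, by the words $A^{n_A}.$ We call
$$
G=\str{\cX \mid A^{n_A}=1 \text{ for all periods } A},
$$
together with this presentation, a {\it graded group}.

\begin{Prop}[Ol'shanskii] \label{Olsh}
There is an integer $D \ge 1,$ and for every $\theta>0$ there is a number $N_0(\theta),$ such that
the following hold for every $\cX$ and every graded group $G$ in which all $n_A \ge N_0(\theta).$
\begin{itemize}
\item[(O1)] Every period $A$ has order $n_A$ in $G.$ The centralizer of every nonidentity element
of $G$ is cyclic.

\item[(O2)] If $W=1$ in $G,$ then $W$ lies in the normal closure in $F(\cX)$ of the relators of length
at most $2|W|.$

\item[(O3)] If $A$ is a period and $|s| \le n_A/2,$ then $\|A^s\| \ge \frac23 |s|\,|A|.$

\item[(O4)] If words $U,V$ represent conjugate nonidentity elements of $G,$ then
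$U'=ZV'Z\inv$ in $G$ for some cyclic shifts $U',V'$ of $U,V$ and some word $Z$ with
$|Z| \le \theta(|U|+|V|).$

\item[(O5)] Let $C$ be a period, let $D<s\le n_C/2,$ and suppose that $w \in G$ does not commute with $C^s.$
Then the pair $([C^s,w],C^s)$ is conjugate in $G$ to a pair $(A^l,b),$ where $A$ is a period,
$0<|l| \le D,$ and $|b| \le D|A|.$
\end{itemize}
\end{Prop}

We indicate where these statements are found in \cite{Ol}, using the parameters
$\gamma,\zeta,d$ of that book. Our presentations are those of \S 25.1 with no relators of the
second type, so the results of \S\S 25--26 apply to them (the same special case is used in \cite{At}).
In particular, by Lemma 26.5, reduced diagrams are B-maps, and a boundary component labelled by a power
of a period $A$ is smooth once the cells compatible with it are removed; their removal changes the exponent by a multiple of $n_A.$
Now (O1) is contained in Theorems 26.4 and 26.5. Statements (O2) and (O3) are Lemma 23.16 and
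Theorem 22.4 with weaker constants, and (O4), for $\theta \ge \gamma,$ is Lemma 22.1.

Statement (O5), with $D=d>100\zeta\inv,$ is given by Lemma 25.21 and its proof. The normalization of
$w$ within the double coset $\str{C^s}w\str{C^s}$ made there only conjugates our pair. The underlying diagram is on a sphere with
three holes, labelled by $C^s,$ $C^{-s}$ and $A^{-l}.$ Lemmas 24.8, 24.6 and 25.10 give
$|l| \le 100\zeta\inv$ and $s|C| \le \zeta\inv|l|\,|A|,$ and then Lemmas 22.2 and 24.9 bound the
conjugating word. The same argument is written out, for torsion-free groups, in \cite[Lemmas 5 and 6]{IS}.

The order of quantifiers will matter: $D$ does not depend on $\theta.$ The definition of a graded
group involves none of the parameters, and the results of \cite{Ol} apply with any system of
parameters obeying the lowest parameter principle \cite[\S 15.1]{Ol}, provided that the exponents are large
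enough for that system. We take (O5) from one fixed system, and (O4) from a second system in which
$\gamma \le \theta.$

For the rest of the paper we set
$$
\theta=\frac1{200D},\qquad k=D+1,\qquad m=8000D^3,
$$
so that $\theta m=40D^2,$ and we consider the word
\begin{equation} \label{word}
r(x,y)=[x^k,y]^m x^k
\end{equation}
of length $\rho=m(2k+2)+k.$ Let
$$
N=\max\{N_0(\theta),100\rho\};
$$
note that $k$ and $Dm$ are less than $N/2.$ A graded group is {\it admissible} if all $n_A \ge N.$
An element of it is {\it basic} if it is conjugate to a period or to the inverse of a period.
Until the end of the section $G$ is an admissible group.

\begin{Lem} \label{basic}
{\rm (i)} Every nonidentity $g \in G$ is conjugate to $A^s$ for some period $A$ and some $s$ with
$0<|s|\,|A| \le \frac32\|g\|.$ The order of $g$ is prime, and the centralizer and the normalizer of $\str g$
both equal $\str g.$

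{\rm (ii)} If words $U,V$ are conjugate in $G,$ then they are conjugate by a word of length
at most $2(|U|+|V|).$

{\rm (iii)} Let $u$ be a basic element of order $n,$ let $D<s \le n/2,$ and let $w \notin \str u.$ Then
the pair $([u^s,w],u^s)$ is conjugate to a pair $(A^l,b)$ as in {\rm (O5)}, and
\begin{equation} \label{comm}
\|u^s\| \le 2D\,\|[u^s,w]\|.
\end{equation}
\end{Lem}

\begin{proof}
(i) By the maximality of the sets of periods and induction on length, $g$ is conjugate to a power $A^s$ of
a period. Take $|s| \le n_A/2$ and apply (O3). By (O1) all nonidentity elements have odd prime order, so the
cyclic centralizer of $g$ is $\str g.$ Suppose that $zAz\inv=A^t$ with $|t| \le n_A/2.$ Then
$\frac23|t|\,|A| \le |A|,$ so $t=\pm1$ and $z^2 \in \str A.$ As the order of $z$ is odd, $z \in \str A.$

(ii) This follows from (O4).

(iii) After a conjugation, $u=C^{\pm1}$ for a period $C.$ Since
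$$
[C^{-s},w]=C^{-s}[C^s,w]\inv C^s,
$$
the first statement follows from (O5) for either sign. Moreover, $\|u^s\| \le |b| \le D|A|,$ while
$\|A^l\| \ge \frac23|A|$ by (O3).
\end{proof}

\begin{Lem} \label{long}
Let $A$ be a period, let $b \notin \str A$ satisfy $|b| \le D|A|,$ and let $m \le |\mu| \le Dm.$
If $A^\mu b$ is conjugate to $E^t,$ where $E$ is a period and $|t| \le n_E/2,$ then
$$
0<|t| \le D \quad\text{and}\quad |E|>40D|A|.
$$
\end{Lem}

\begin{proof}
Write $g=A^\mu b=a^\nu b,$ where $a$ is the word $A^{\pm1}$ and $\nu=|\mu|.$ Then $g \notin \str a$;
in particular $g \ne 1$ and $t \ne 0.$ Let $B$ be a shortest word for $b,$ and put $\lambda=\nu|A|.$
We have $\theta\lambda \ge 40D^2|A|,$ so both $|A|$ and $|B|$ are at most $\theta\lambda.$ We claim that
\begin{equation} \label{lower}
\|g\|>\theta\lambda.
\end{equation}

Suppose not, and apply (O4) to $a^\nu B$ and to a shortest word conjugate to it. We find a prefix $P$ of
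$a^\nu B$ such that $P\inv gP$ is represented by a word of length at most
$$
\theta\lambda+2\theta(\lambda+2\theta\lambda) \le 4\theta\lambda.
$$
Here $P=a^jP'$ with $0 \le j \le \nu$ and $|P'| \le \theta\lambda.$ Hence the element
$$
e=a^{-j}ga^j=a^{\nu-j}ba^j
$$
satisfies $|e| \le 6\theta\lambda.$ If $j \ge \nu/2,$ put $u=a\inv,$ $s=j,$ $w=b\inv ab$;
then $u^swu^{-s}=e\inv ae.$ Otherwise put $u=a,$ $s=\nu-j,$ $w=bab\inv$; then $u^swu^{-s}=eae\inv.$
In both cases
$$
\|[u^s,w]\| \le (2|e|+|A|)+(2|B|+|A|) \le 16\theta\lambda.
$$
Also $D<\nu/2 \le s \le n_A/2,$ and $w \notin \str u$ because $b$ does not normalize $\str A.$
So (O3) and \eqref{comm} give
$$
\lambda/3 \le \|u^s\| \le 32D\theta\lambda=0.16\,\lambda,
$$
a contradiction. This proves \eqref{lower}.

Next, $g$ is the $|t|$-th power of a basic element which does not commute with $a,$ and
$$
[g,a]=a^\nu[b,a]a^{-\nu}.
$$
If $|t|>D,$ then \eqref{comm} yields $\|g\| \le 2D\|[b,a]\| \le 8D^2|A|,$ contrary to \eqref{lower}.
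Thus $|t| \le D,$ and $D|E| \ge \|g\|>40D^2|A|.$
\end{proof}

We can now show that solutions of our equation may be taken short.

\begin{Prop} \label{short}
Let $C$ be a period, $\e=\pm1,$ and $v \in G \setminus \str C.$ Then $r(C^\e,v) \ne 1.$
If $r(C^\e,v)$ is conjugate to a power of a period $E,$ then $|C|<|E|,$ and there are a word $V$ and an integer $t$
such that
$$
|V|<|E|,\qquad 0<|t| \le D,\qquad [C,V] \ne 1 \text{ in } G,
$$
and $r(C^\e,V)$ is conjugate to $E^t$ in $G.$
\end{Prop}

\begin{proof}
Put $u=C^\e.$ By Lemma \ref{basic}(iii), the pair $([u^k,v],u^k)$ is conjugate to a pair $(A^l,b)$ as in (O5).
If $b$ were in $\str A,$ then $u^k$ would commute with $[u^k,v],$ and hence with $vu^{-k}v\inv$; so $v$ would
normalize $\str u,$ which it does not. Thus $b \notin \str A,$ and $r(u,v)$ is conjugate to $A^{lm}b \ne 1.$
By Lemma \ref{long}, $r(u,v)$ is conjugate to $E^t$ with $0<|t| \le D,$ and $|E|>40D|A|.$
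By (O3),
$$
k|C| \le \tfrac32\|u^k\| \le 2D|A|,
$$
so $|C|<|E|.$

Lemma \ref{basic}(ii) gives an element $z$ with $zbz\inv=u^k$ and $|z| \le 6D|A|.$ Put $c=zA^lz\inv.$
Then $|c| \le 13D|A|,$ and the pair $(c,u^k)$ is conjugate to $([u^k,v],u^k).$ In particular,
$u^{-k}c$ is conjugate to $u^{-k}.$ By Lemma \ref{basic}(ii) again, $u^{-k}c=Vu^{-k}V\inv$ for a word $V$ with
$$
|V| \le 2(2k|C|+|c|) \le 34D|A|<|E|.
$$
Now $[u^k,V]=c \ne 1,$ and $r(u,V)=c^mu^k$ is conjugate to $r(u,v).$
\end{proof}

\section{Simple characteristic quotients}

Let $G$ be an admissible group on a finite alphabet $\cX.$ For periods $C,E$ write $C \prec E$ if
$r(C^\e,v)$ is conjugate to a power of $E$ for some $\e=\pm1$ and some $v \in G \setminus \str C.$
By Proposition \ref{short} this implies $|C|<|E|.$ We may therefore define the {\it height} of a
period by
$$
h(E)=\max\bigl(\{0\} \cup \{h(C)+1 : C \prec E\}\bigr),
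$$
and we have $h(E)<|E|.$ Periods that generate conjugate subgroups have the same predecessors, and so the same
height. This allows us to put $h(g)=h(E)$ whenever $g \ne 1$ is conjugate to a power of $E.$
The height of an element is unchanged by conjugation and by passing to a nonidentity power. Letters have height $0,$ and
\begin{gather}
h(g)<2\|g\| \quad\text{for all } g \ne 1, \label{hbound}\\
h(r(u,v))>h(u) \quad\text{if $u$ is basic and } v \notin \str u. \label{hgrows}
\end{gather}

Let $\Sigma \subset \aut{F(\cX)}$ consist of the permutations of $\cX$ (including the identity), the inversions
of single letters, and the automorphisms $x \mapsto xy^{\pm1},$ where $x,y$ are distinct letters and all letters other than $x$ are
fixed. The set $\Sigma$ is closed under inversion and, by Nielsen's theorem, generates $\aut{F(\cX)}.$
For $\s \in \Sigma$ we have $|\s W| \le 2|W|.$

Let $G,G'$ be admissible groups on $\cX.$ We say that $\s \in \Sigma$ {\it matches $G$ with $G'$ up to length} $R$
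if, for all words $W$ with $|W| \le R,$
$$
W=1 \text{ in } G \To \s W=1 \text{ in } G', \qquad W=1 \text{ in } G' \To \s\inv W=1 \text{ in } G.
$$
In this case $\s\inv$ matches $G'$ with $G$ up to length $R.$ The next lemma is the key step; it says that heights are determined locally.

\begin{Lem} \label{local}
Let $G,G'$ have height functions $h,h',$ and let $\s \in \Sigma$ match $G$ with $G'$ up to length $R.$
If $A$ is a period of $G$ and $30\rho|A| \le R,$ then $\s A \ne 1$ in $G'$ and $h'(\s A)=h(A).$
\end{Lem}

\begin{proof}
We use two observations, both of which also hold for $\s\inv$ with the roles of $G$ and $G'$ exchanged.
\begin{itemize}
\item[(a)] If $|W| \le R/2$ and $W \ne 1$ in $G,$ then $\s W \ne 1$ in $G'.$
\item[(b)] If $|U|+|V| \le R/5$ and $U,V$ are conjugate in $G,$ then $\s U,\s V$ are conjugate in $G'.$
\end{itemize}
For (a), note that $|\s W| \le R.$ For (b), Lemma \ref{basic}(ii) shows that the conjugacy is expressed by a relation
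of length at most $5(|U|+|V|).$

\begin{claim-num}
Let $E$ be a period of $G$ with $10\rho|E| \le R.$ There are a period $E'$ of $G'$ with $|E'| \le 3|E|$ and a sign $\e$
such that $\s E$ is conjugate to $(E')^\e$ in $G',$ and $\s\inv E'$ is conjugate to $E^\e$ in $G.$
\end{claim-num}

By (a) and Lemma \ref{basic}(i), $\s E$ is conjugate in $G'$ to a power $(E')^s$ of a period, where
$$
0<|s|\,|E'| \le 3|E|.
$$
These two words have total length at most $5|E| \le R/5.$ By (b), $E=c^s$ in $G$ for a conjugate $c$ of $\s\inv E'.$
As $c$ commutes with $E,$ we have $c=E^{s'}$ with $|s'| \le n_E/2,$ and (O3) gives
$$
|s'|\,|E| \le \tfrac32\|c\| \le 3|E'|.
$$
Multiplying the two inequalities, we get $|ss'| \le 9.$ But $ss' \equiv 1 \pmod{n_E},$ and so $s=s'=\pm1.$

\begin{claim-num}
If $E$ is a period of $G$ with $10\rho|E| \le R,$ then $h'(\s E) \ge h(E).$
\end{claim-num}

We argue by induction on $|E|,$ and may assume that $h(E)>0.$ Take $C \prec E$ with $h(C)=h(E)-1,$ and take $\e,V,t$ as in
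Proposition \ref{short}. The words $r(C^\e,V)$ and $E^t$ have total length at most $(\rho+D)|E| \le R/5,$ and
the word $[C,V]$ has length at most $4|E| \le R/2.$ By (a) and (b), $\s C$ and $\s V$ do not commute in $G',$ and
$r((\s C)^\e,\s V)$ is conjugate there to $(\s E)^t.$ By Claim 1, $(\s C)^\e$ is basic in $G'.$ So \eqref{hgrows} and
the induction hypothesis give
$$
h'(\s E)>h'(\s C) \ge h(C)=h(E)-1.
$$

Finally, let $30\rho|A| \le R,$ and let $A'$ be the period of $G'$ given by Claim 1. Then $10\rho|A'| \le R,$ so Claim 2 applies
both to $\s,A$ and to $\s\inv,A'.$ Hence
$$
h(A) \le h'(\s A)=h'(A') \le h(\s\inv A')=h(A). \qedhere
$$
\end{proof}

\begin{Prop} \label{exists}
Let $p_0,p_1,p_2,\ldots$ be primes $\ge N,$ not necessarily distinct. There is an admissible group $G$ on $\cX$ in which every
nonidentity element $g$ has order $p_{h(g)}.$
\end{Prop}

\begin{proof}
Suppose that $G(i-1)$ has been constructed, and choose the periods of rank $i.$ Complete these data to an auxiliary
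admissible group $G_i$ by giving all periods of rank $\ge i$ the exponent $p_0,$ and let $h_i$ be the height function of $G_i.$
Now define $G(i)$ by putting
$$
n_A=p_{h_i(A)}
$$
for the periods $A$ of rank $i.$ Let $G$ be the admissible group obtained in the limit.

The groups $G$ and $G_i$ have the same relators of rank $<i,$ and all their other relators have length at least
$Ni>60\rho i.$ By (O2), the identity automorphism matches $G$ with $G_i$ up to length $30\rho i.$ By Lemma \ref{local},
$h(A)=h_i(A)$ for all periods $A$ of rank $i.$ Thus $n_A=p_{h(A)}$ for every period $A,$ and the result follows from (O1) and
Lemma \ref{basic}(i).
\end{proof}

\begin{Prop} \label{char}
If $G$ is as in Proposition {\rm\ref{exists}}, then the kernel of $F(\cX) \to G$ is a characteristic subgroup of $F(\cX).$
\end{Prop}

\begin{proof}
It suffices to show, by induction on $i,$ that every $\s \in \Sigma$ takes every relator of rank $i$ into the kernel.
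Assume this for all ranks $<i.$ By (O2), a word of length at most $30\rho i$ which is trivial in $G$ lies in the normal closure of the relators of rank $<i.$
Its images under $\s$ and $\s\inv$ are therefore trivial in $G.$ So $\s$ matches $G$ with itself up to
length $30\rho i.$ If $A$ is a period of rank $i,$ then $h(\s A)=h(A)$ by Lemma \ref{local}. Hence $\s A$ has order
$p_{h(A)}=n_A,$ and $\s(A^{n_A})=1$ in $G.$
\end{proof}

\begin{Lem} \label{allheights}
For every $j \ge 0,$ an admissible group has a period of height $j$ and of length at most $(2\rho)^j.$
\end{Lem}

\begin{proof}
Distinct letters do not commute, by (O2). So for every period $C$ there is a letter $x \notin \str C.$ By Proposition \ref{short} and
Lemma \ref{basic}(i), applied to $r(C,x),$ there is a period $E$ with $C \prec E$ and $|E| \le 2\rho|C|.$ Starting from a letter, we obtain
a period of height at least $j$ and of length at most $(2\rho)^j.$ It remains to note that for each period of positive height
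there is a shorter period whose height is smaller by exactly one.
\end{proof}

\begin{Th} \label{main}
Let $\pi$ be a finite or infinite set of at least two primes $\ge N,$ and let $F$ be a free group with a basis $\cX$ of any
cardinality $\ge 2.$ Then $F$ has a characteristic subgroup $K_\pi$ such that

{\rm (i)} $F/K_\pi$ is an infinite simple group;

{\rm (ii)} the set of orders of the nonidentity elements of $F/K_\pi$ is $\pi$;

{\rm (iii)} $K_\pi$ contains no nonidentity element of $\cX$-length less than $\frac12\min\pi.$
\end{Th}

\begin{proof}
Choose $p_0 \in \pi,$ and let $p_1,p_2,\ldots$ list $\pi \setminus \{p_0\},$ with repetitions if necessary. For every finite
$\cY \subseteq \cX$ with at least two elements, let $G_\cY=F(\cY)/K_\cY$ be a group given by Proposition \ref{exists}.
Fix an ultrafilter on the set of all such $\cY$ which contains $\{\cY : \cY \supseteq \cY_0\}$ for every finite $\cY_0 \subseteq \cX,$ and put
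$$
K_\pi=\{w \in F : w \in K_\cY \text{ for almost all } \cY\}, \qquad Q=F/K_\pi.
$$
If $\cX$ is finite, then simply $Q=G_\cX.$ Clearly $K_\pi$ is a normal subgroup, and (iii) follows from (O2).

To see that $K_\pi$ is characteristic, take $\f \in \aut F$ and $w \in K_\pi,$ say $w \in F(\cY_0)$ with $\cY_0$ finite.
For almost all $\cY,$ the group $F(\cY)$ contains both $F(\cY_0)$ and $\f F(\cY_0).$ These are free factors of $F,$ hence of $F(\cY),$
and they have the same rank. So some automorphism of $F(\cY)$ agrees with $\f$ on $F(\cY_0).$ By Proposition \ref{char}, $\f w \in K_\cY$
for almost all $\cY.$

(ii) Let $w \notin K_\pi.$ By \eqref{hbound}, the height of $w$ in $G_\cY$ is bounded independently of $\cY.$ So it takes one value $j$
for almost all $\cY,$ and then $w$ has order $p_j$ in $Q.$ Conversely, fix $j,$ and fix $\cY_0 \subseteq \cX$ of cardinality $\min\{|\cX|,(2\rho)^j\}.$
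For $\cY \supseteq \cY_0,$ Lemma \ref{allheights} gives a word of length at most $(2\rho)^j$ which has order $p_j$ in $G_\cY.$
Since $K_\cY$ is invariant under permutations of $\cY,$ this word can be taken in $F(\cY_0).$ There are finitely many such words, so one
of them has order $p_j$ in almost all $G_\cY,$ and hence in $Q.$

(i) Let $v \in F \setminus K_\pi$ and $x \in \cX.$ We show that, in $Q,$ the letter $x$ lies in the normal closure of $v.$ Note that $x$ has order $p_0.$

Suppose first that $[x,v] \in K_\pi.$ In almost all $G_\cY$ we then have $v=x^s$ with $0<s<p_0.$ One of these finitely many relations
holds in $Q,$ and so $x \in \str v$ in $Q.$

Suppose now that $[x,v] \notin K_\pi.$ By Proposition \ref{short} and \eqref{hgrows}, $r(x,v)$ is a nonidentity element of positive height in almost all $G_\cY.$
Hence
$$
\bigl([x^k,v]^mx^k\bigr)^q=1 \text{ in } Q
$$
for a prime $q \ne p_0.$ Modulo the normal closure of $v$ this reads $x^{kq}=1.$ As $kq$ is coprime to $p_0,$ the letter $x$ lies in that normal closure.

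Thus $Q$ is simple. If $\cX$ is finite, then $Q$ is infinite because its height function is unbounded. If $\cX$ is infinite,
then $Q$ is infinite because the letters remain distinct in it, by (iii).
\end{proof}

\begin{Cor}
Every nonabelian free group has continuum many pairwise nonisomorphic periodic simple characteristic quotients. For any distinct primes
$p,q \ge N,$ it has an infinite simple characteristic quotient of exponent $pq.$
\end{Cor}

\section{Normal generators}

From now on $F$ is a free group of infinite rank $\vk,$ and $\Gamma=\aut F.$ To obtain maximal normal subgroups from Zorn's lemma
we need to know that $\Gamma$ has a normal generator. For countable rank, generation results of this kind go back to
\cite{BE,To_Berg}; we give a direct argument for all ranks. Call an automorphism {\it permutational} if it permutes some basis of $F.$

\begin{Lem} \label{perm}
The group $\Gamma$ is generated by permutational automorphisms.
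\end{Lem}

\begin{proof}
Call $\f \in \Gamma$ {\it triangular} if some basis is partitioned into nonempty blocks $\cB_\alpha$ $(\alpha<\vk)$ so that
$\f F_\alpha=F_\alpha$ for all $\alpha,$ where $F_\alpha=\str{\cB_\beta : \beta \le \alpha}.$ We require the blocks to be finite if $\vk=\aleph_0,$ and
countably infinite if $\vk>\aleph_0.$

First we show that every $\f \in \Gamma$ is a product of at most two triangular automorphisms. If $\vk>\aleph_0,$ enumerate a basis in order type $\vk.$
At step $\alpha$ let $\cB_\alpha$ be a countably infinite set of unused letters which contains the first unused letter and, together with any $x,$ all unused
letters that occur in $\f^{\pm1}x.$ This shows that $\f$ itself is triangular. If $\vk=\aleph_0,$ let $x_1,x_2,\ldots$ be a basis and
$H_n=\str{x_1,\ldots,x_n}.$ Choose $n_1<n_2<\ldots$ with
$$
H_{n_1} \le \f H_{n_2} \le H_{n_3} \le \f H_{n_4} \le \ldots
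$$
Each term is a free factor of the next, so $F$ has a basis $x_1',x_2',\ldots$ whose first $n_i$ elements generate the $i$-th term.
The automorphism $\chi : x_n \mapsto x_n'$ preserves $H_{n_i}$ for odd $i,$ and $\chi\inv\f$ preserves $H_{n_i}$ for even $i.$ Both are triangular.

Next let $\f$ be triangular, and let $\f_1$ agree with $\f$ on the even blocks and fix the odd blocks pointwise. The subgroups $\str{\cB_\alpha}$ and $\str{\f\cB_\alpha}$
are both free complements of $\str{\cB_\beta : \beta<\alpha}$ in $F_\alpha.$ By induction, $\f_1$ restricts to an automorphism of each $F_\alpha.$
So $\f_1$ and $\f_1\inv\f$ are triangular, and the latter fixes the even blocks pointwise.

It remains to treat a triangular $\psi$ which fixes the blocks of one parity pointwise. We repartition the basis into a well-ordered family of sets
$\cC_\alpha \sqcup \cD_\alpha,$ where $\cC_\alpha$ is nonempty and at most countable, $\cD_\alpha$ is countably infinite and fixed pointwise by $\psi,$ and
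\begin{equation} \label{flag}
\psi(P_\alpha * \str{\cC_\alpha})=P_\alpha * \str{\cC_\alpha}, \qquad\text{where } P_\alpha=\str{\cC_\beta \cup \cD_\beta : \beta<\alpha}.
\end{equation}
If $\vk>\aleph_0,$ pair each block of the other parity with its successor, split each remaining block (which is fixed pointwise) into two infinite halves, and keep the original
order. If $\vk=\aleph_0,$ we may assume, after merging $\cB_0$ with $\cB_1$ if necessary, that the odd blocks are fixed. Put $\cC_j=\cB_{2j},$ and distribute the odd blocks among the sets
$\cD_j$ so that each $\cD_j$ receives infinitely many blocks and $\cB_{2i+1}$ goes to some $\cD_j$ with $j \le i.$ Then $P_j * \str{\cC_j}$ is generated by $F_{2j}$
and some letters fixed by $\psi,$ which gives \eqref{flag}.

Write $\cC_\alpha \sqcup \cD_\alpha$ as a disjoint union of copies $\cC_{\alpha,n}$ $(n \in \Z)$ of $\cC_\alpha=\cC_{\alpha,0}.$
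Let $\eta$ be a permutation of the basis taking each $\cC_{\alpha,n}$ onto $\cC_{\alpha,n+1}.$ Then $\eta\psi$ maps each $P_\alpha$ onto itself, and
$P_\alpha * \str{\cC_{\alpha,n}}$ onto $P_\alpha * \str{\cC_{\alpha,n+1}}.$ So $(\eta\psi)^n\cC_\alpha$ is a basis of a free complement of $P_\alpha$ in
$P_\alpha * \str{\cC_{\alpha,n}}.$ The union of these sets over $n \in \Z$ is then a basis of a free complement of $P_\alpha$ in $P_{\alpha+1},$ and their union over all $n$ and $\alpha$
is a basis of $F.$ This basis is permuted by $\eta\psi.$ Thus $\psi=\eta\inv \cdot \eta\psi$ is a product of two permutational automorphisms.
\end{proof}

\begin{Prop} \label{tau}
Let $(x_i,y_i,z_i : i \in I)$ be a basis of $F.$ Then the automorphism $\tau$ given by
$$
\tau x_i=x_iy_i,\qquad \tau y_i=y_i,\qquad \tau z_i=z_i \qquad (i \in I)
$$
is a normal generator of $\Gamma.$ Consequently, every proper normal subgroup of $\Gamma$ lies in a maximal normal subgroup.
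\end{Prop}

\begin{proof}
Let the automorphism group of the free group on $x,y,z$ act on all triples $(x_i,y_i,z_i)$ simultaneously. In this group the normal closure of $x \mapsto xy$
contains all left and right Nielsen transvections. These generate the subgroup of automorphisms of determinant $1,$ which contains the cyclic permutation of $x,y,z.$
So the normal closure of $\tau$ contains a permutation of the given basis without fixed points. Such a permutation normally generates the full symmetric group of the basis
\cite[Sect.~8.1]{DiMo}. Hence the normal closure of $\tau$ contains all permutational automorphisms, and Lemma \ref{perm} applies. The last statement follows by applying Zorn's lemma to
the normal subgroups that omit $\tau.$
\end{proof}

\section{Maximal normal subgroups}

Call $\f \in \Gamma$ {\it split} if there is a decomposition $F=H * \str z$ with $z \ne 1,$ $\f H=H$ and $\f z=z.$ Every finitary automorphism, that is,
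one that moves only finitely many elements of some basis, is split. Given such a decomposition and $a \in H,$ let $t_a$ be the finitary automorphism that fixes $H$ pointwise and takes $z$ to $za.$
Then $t_at_b=t_{ab},$ and for a characteristic subgroup $K$ of $F$ we have
\begin{equation} \label{level}
t_a \in \Gamma(K) \iff a \in K.
\end{equation}

\begin{Prop} \label{split}
Let $K$ be a characteristic subgroup of $F$ such that $F/K$ is simple. If a normal subgroup $M$ of $\Gamma$ contains $\Gamma(K)$ and a split automorphism $\f \notin \Gamma(K),$ then $M=\Gamma.$
\end{Prop}

\begin{proof}
Let $F=H * \str z$ be a decomposition associated with $\f.$ There is $a \in H$ such that $v=a\inv\f(a) \notin K,$ and
$$
t_v=t_a\inv\,\f\,t_a\,\f\inv \in M.
$$
Partition a basis of $H$ as $\{x_i : i \in I\} \sqcup \cY,$ where $|I|=|\cY|=\vk$ and $v \in \str\cY.$ Choose distinct letters $y_i \in \cY$ $(i \in I)$ which do not occur in $v,$
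leaving $\vk$ letters of $\cY$ unchosen.

For a family $f=(f_i)$ in the Cartesian power $\str\cY^I,$ let $T(f)$ be the automorphism that takes each $x_i$ to $x_if_i$ and fixes $\cY \cup \{z\}$ pointwise.
The map $T$ is a homomorphism, so $L=T\inv(M)$ is a normal subgroup of $\str\cY^I.$ It contains $(K \cap \str\cY)^I,$ because $\Gamma(K) \le M.$
It also contains the constant family with value $v.$ Indeed, if $\xi$ takes each $x_i$ to $x_iz$ and fixes the other letters, then the image of this family under $T$ is
$\xi\inv t_v\,\xi\,t_v\inv.$

Let $y$ be one of the letters $y_i.$ Since $F/K$ is simple, there are $g_1,\ldots,g_n \in F$ and signs $\e_1,\ldots,\e_n$ such that
$$
y \equiv \prod_{s=1}^n g_sv^{\e_s}g_s\inv \pmod K.
$$
For each $i \in I,$ apply to this congruence a permutation of the basis which fixes the letters of $v,$ takes $y$ to $y_i,$ and moves all letters occurring in the $g_s$ into $\cY.$
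As $K$ is characteristic, we get
$$
y_i \equiv \prod_{s=1}^n g_{s,i}v^{\e_s}g_{s,i}\inv \pmod{K \cap \str\cY}
$$
with $g_{s,i} \in \str\cY.$ The number $n$ and the signs do not depend on $i,$ so the family $(y_i)$ belongs to $L.$ Its image under $T$ is the normal generator of Proposition \ref{tau}.
\end{proof}

\begin{Th} \label{maximal}
Let $F$ be a free group of infinite rank, and let $\pi$ range over the sets of at least two primes $\ge N.$ Each $\Gamma(K_\pi)$ lies in a maximal normal subgroup $M_\pi$ of $\aut F.$
For any choice of the subgroups $M_\pi$ the following hold.

{\rm (i)} The subgroups $M_\pi$ are pairwise distinct. In particular, there are continuum many of them.

{\rm (ii)} $\Gamma(K_\pi)\,\IA(F)=\aut F.$ Hence $\Gamma(K_\pi)$ and $M_\pi$ map onto $\aut{\Fab}.$

{\rm (iii)} A split automorphism lies in $M_\pi$ if and only if it lies in $\Gamma(K_\pi).$ Every nonidentity split automorphism lies outside $M_\pi$ once $\min\pi$ is large enough.
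\end{Th}

\begin{proof}
No letter lies in $K_\pi,$ so $\Gamma(K_\pi)$ is a proper subgroup by \eqref{level}, and $M_\pi$ exists by Proposition \ref{tau}.

The first statement of (iii) follows from Proposition \ref{split}. For the second, choose $a \in F$ with $\f a \ne a.$ By Theorem \ref{main}(iii), $a\inv\f(a) \notin K_\pi$ when $\min\pi$ is large.

Every $a \in F$ omits some letter $z$ of a basis, so $t_a$ is defined. By (iii) and \eqref{level}, $t_a \in M_\pi$ if and only if $a \in K_\pi.$ Thus $M_\pi$ determines $K_\pi,$ which
determines $\pi$ by Theorem \ref{main}(ii). This proves (i).

Finally, let $a$ be the commutator of two distinct letters. Then $t_a$ is a split automorphism in $\IA(F) \setminus \Gamma(K_\pi),$ and Proposition \ref{split} gives
$\Gamma(K_\pi)\,\IA(F)=\aut F.$ Since $\aut F \to \aut{\Fab}$ is surjective \cite{BrMa}, we obtain (ii).
\end{proof}

\begin{Cor}
If $F$ has infinite rank, then every automorphism of $\Fab,$ and in particular every normal generator of $\aut{\Fab},$ is induced by an automorphism of $F$ which is not a normal generator of $\aut F.$
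\end{Cor}

\begin{proof}
Take a preimage in $\Gamma(K_\pi).$
\end{proof}

\begin{Rem}
\rm By Theorem \ref{maximal}(iii), $M_\pi$ contains no $3$-cycle of a basis. Hence the full symmetric group of the basis embeds in the simple group $\Gamma/M_\pi,$ which is therefore not periodic.
The image of the group of inner automorphisms in $\Gamma/M_\pi$ is normal, and it is periodic, being a quotient of $F/K_\pi.$ So this image is trivial, and the groups $\Gamma/M_\pi$ are simple quotients of
$\operatorname{Out}(F).$ We do not know whether $M_\pi$ is determined by $\pi,$ or whether it consists precisely of the automorphisms that induce inner automorphisms of $F/K_\pi.$ $\triangle$
\end{Rem}

\end{document}
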